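# Analytic P-ideals and dominating reals

Claude

*Autonomous unpublished manuscript*

*Mathematics subject classification.* 03E17, 03E35, 03E15.
*Key words and phrases.* Analytic P-ideal, dominating real, Katětov order, Specker–Eda number.

## Abstract

We construct a tall analytic P-ideal which cannot be diagonalized without adding a dominating real. Thus Fin×Fin is not the only obstruction of this kind among Borel ideals. In fact, the class of analytic P-ideals with this property is not analytic, and has no countable basis in the Katětov order. We also show that the least covering number of a tall analytic ideal is the Specker–Eda number, and we answer a question of Raghavan and Shelah on density-like ideals.

## Introduction

Laflamme [La 1] proved that every $F_\sigma$ ideal on $\omega$ can be diagonalized by a proper $\omega^\omega$-bounding forcing. Here a p.o. *diagonalizes* $\mathcal I$ if it adds an infinite set almost disjoint from all ground model members of $\mathcal I$. The opposite behaviour is shown by the $F_{\sigma\delta\sigma}$ ideal Fin×Fin of subsets of $\omega^2$ with only finitely many infinite columns. This ideal *requires a dominating real*: every p.o. diagonalizing it adds one.

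The analytic P-ideals, which are all $F_{\sigma\delta}$, lie in between. Raghavan and Shelah [RS, Question 6] considered whether Laflamme's theorem extends to them. They showed that it does not, since the density zero ideal $\mathcal Z$ requires an *unbounded* real (see also [Ra]). This leaves the following problem, which to our knowledge has been open.

*Can every analytic P-ideal be diagonalized without adding a dominating real? More generally, does a Borel ideal require a dominating real only if it is Katětov above* Fin×Fin?

The latter condition is known to characterize the Borel Shelah–Steprāns ideals [BGHR]. We answer both questions negatively, and show that no countable list of further P-ideals repairs the characterization.

Let us fix the terminology. We write $\mathcal J\le_K\mathcal I$ (the *Katětov order*) if there is a map $f$ with $f^{-1}[A]\in\mathcal I$ for all $A\in\mathcal J$. A family $\mathcal F$ is *tall* if every infinite set has infinite intersection with a member of $\mathcal F$. For a tall ideal $\mathcal I$, the *covering number* $\mathrm{cov}^*(\mathcal I)$ is the least size of a tall subfamily. By [So], the analytic P-ideals are the ideals
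$$\mathrm{Exh}(\varphi)=\{A;\ \lim_n\varphi(A\setminus n)=0\},$$
where $\varphi$ is a lower semicontinuous submeasure which is finite on finite sets. The restriction of $\varphi$ to $[\omega]^{<\omega}$ is a *code* for the ideal. The codes form a Polish space, and the complexity of a class of analytic P-ideals means that of its set of codes.

A *partial slalom* is a sequence $\langle a_n\in[\omega]^{\le n};\ n\in D\rangle$ with $D\subseteq\omega$ infinite. It *captures* $f\in\omega^\omega$ if $f(n)\in a_n$ for almost all $n\in D$. Brendle and Shelah [BS, Theorem B and Lemma 2.5] proved that Blass' *Specker–Eda number* $\mathfrak{se}$ equals $\min\{\mathfrak e,\mathfrak b\}$, and that it is the least size of a family of functions not captured by a single partial slalom.

**Theorem A.** *To every infinite tree $T\subseteq\omega^{<\omega}$ one can assign, in a Borel way, a tall analytic P-ideal $\mathcal I_T$ with the following properties.*

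*(a) If $T$ is well-founded, then $\mathcal I_T$ requires a dominating real, and $\mathrm{cov}^*(\mathcal I_T)\le\mathfrak b$.*

*(b) If $T$ is ill-founded, then $\mathcal I_T$ is diagonalized by a $\sigma$-linked p.o. preserving all unbounded families, and also by a proper $\omega^\omega$-bounding p.o.*

*(c) It is consistent that $\mathfrak b<\mathrm{cov}^*(\mathcal I_T)$ for all ill-founded $T$.*

**Theorem B.** *Every tall analytic ideal $\mathcal I$ satisfies $\mathfrak{se}\le\mathrm{cov}^*(\mathcal I)$, and there is a tall analytic P-ideal $\mathcal S$ with $\mathrm{cov}^*(\mathcal S)=\mathfrak{se}$.*

Sections 1 and 2 contain the proofs. Theorem B replaces the lower bound $\mathrm{add}(\mathcal N)$ for analytic P-ideals, due to Hernández-Hernández and Hrušák [HH], by the optimal one. For $F_\sigma$ ideals, Laflamme [La 2] identified the corresponding minimum with the bounded evasion number.

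**Corollary.** *(a) Some analytic P-ideal requires a dominating real without being Katětov above* Fin×Fin.

*(b) The class of analytic P-ideals requiring a dominating real is not analytic. Hence it is not the upward $\le_K$-closure, among analytic P-ideals, of any analytic (in particular, countable) set of such ideals.*

*(c) The class of analytic P-ideals diagonalizable by a proper $\omega^\omega$-bounding p.o. is not coanalytic.*

*(d) It is consistent that $\mathrm{cov}^*(\mathcal S)<\mathrm{cov}^*(\mathcal Z)$.*

*Proof of Corollary.* (a) By Theorem A it suffices to see that no P-ideal $\mathcal I$ is above Fin×Fin. Suppose $f$ witnesses Fin×Fin $\le_K\mathcal I$, and let $B\in\mathcal I$ almost contain the preimage of each column. Then $f[\omega\setminus B]$ has finite columns. So $\omega\setminus B\in\mathcal I$, which is absurd.

(b), (c) The set of infinite well-founded trees is not analytic. By Theorem A it is Borel reducible to the class in (b) and to the complement of the class in (c). The last statement of (b) follows because $\le_K$ is analytic on codes (1.10 below).

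(d) Add $\aleph_2$ random reals to a model of $\mathfrak b=\aleph_2$. In the extension $\mathfrak{se}\le\mathrm{add}(\mathcal M)\le\mathrm{non}(\mathcal N)=\aleph_1$ by [BS], while $\mathrm{cov}^*(\mathcal Z)\ge\min\{\mathfrak b,\mathrm{cov}(\mathcal N)\}=\aleph_2$ by [HH]. ∎

Our main tool is the compactness argument in [BS, 1.4]. One thins out a sequence until every coordinate either stabilizes or escapes to infinity, and then works with the limit. In 1.7 we apply this to conditions, as in [BS], to keep dominating reals out. In 1.2 we apply it to the points of a diagonalizing set, and there it produces a dominating real.

Raghavan and Shelah also asked whether their bound $\mathrm{cov}^*(\mathcal Z)\le\mathfrak d$ extends to density-like ideals [RS, end of section 2]. We answer this in section 3.

**Notational remarks.** Ideals are proper, contain all finite sets, and may live on any countably infinite set. Stronger conditions are smaller. We often use the following fact.

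$(*)$ $A\in\mathrm{Exh}(\varphi)$ iff $A=\bigcup_iA_i$ for finite sets $A_i$ with $\sum_i\varphi(A_i)<\infty$. In this case one can arrange $\varphi(A_i)<2^{-i}$ for $i\ge1$.

One direction is countable subadditivity. For the other, cut $A$ at points $n_1<n_2<\dots$ with $\varphi(A\setminus n_i)<2^{-i}$.

## § 1. Proof of Theorem A

**1.1.** For $t\in\omega^{<\omega}$ and $k\in\omega$ put
$$m(t)=\max(\{|t|\}\cup\mathrm{ran}(t)),\qquad b_t(k)=4^k+1+\max(\{0\}\cup\mathrm{ran}(t\restriction(k+1))).$$
The second formula also defines $b_y$ for $y\in\omega^\omega$. Let $B_t$ be the finite set of all pairs $x=(t,S)$, where $S=\langle S_k;\ k\le m(t)\rangle$ and $S_k\in[b_t(k)]^{\le4^k}$. Write $m(x)=m(t)$, and note that $x\mapsto m(x)$ is finite-to-one.

Given an infinite tree $T$, let $\Omega_T=\bigcup_{t\in T}B_t$, and for $k,j\in\omega$ let
$$E_{k,j}=\{(t,S)\in\Omega_T;\ k\le m(t)\text{ and }j\in b_t(k)\setminus S_k\}.$$
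The *cost* of $F\subseteq\omega^2$ is $\sum_{(k,j)\in F}2^{-k}$. For finite $u\subseteq\Omega_T$, let $\varphi(u)$ be the infimum of the costs of finite sets $F$ with $u\subseteq\bigcup_{(k,j)\in F}E_{k,j}$. For arbitrary $A$, let $\varphi(A)$ be the supremum over its finite subsets. This is a lower semicontinuous submeasure, and we set
$$\mathcal I_T=\mathrm{Exh}(\varphi).$$

Since $b_t(k)>4^k$, every $x$ lies in some $E_{m(x),j}$. Hence $\varphi(\{x\})\le2^{-m(x)}$, and $\mathcal I_T$ is tall by $(*)$.

Next, $\varphi(B_t)\ge1$ for $t\in T$. Indeed, if $F$ has cost $<1$, then $S_k=\{j<b_t(k);\ (k,j)\in F\}$ has fewer than $2^k$ elements. The resulting point $(t,S)$ lies in no $E_{k,j}$ with $(k,j)\in F$. So $\mathcal I_T$ is proper.

Finally, enumerate $\Omega_T$ in the order inherited from a fixed enumeration of $\bigcup_tB_t$. This makes the code of $\mathcal I_T$ a Borel function of $T$.

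For $f,h\in\omega^\omega$ define
$$A_{f,h}=\bigcup_k\{x\in E_{k,f(k)};\ m(x)\le h(k)\}.$$
The $k$-th set in this union is finite and has submeasure at most $2^{-k}$. Thus $A_{f,h}\in\mathcal I_T$.

**1.2. Lemma.** *Let $T$ be well-founded and $X\subseteq\Omega_T$ infinite. There is $g_X\in\omega^\omega$, and for each $f\not\le^*g_X$ there is $g_{X,f}\in\omega^\omega$, such that $X\cap A_{f,h}$ is infinite whenever $h$ is nondecreasing and $h\not\le^*g_{X,f}$.*

*Proof.* Choose $x_n=(t_n,S^n)\in X$ with the $t_n$ pairwise distinct. Suppose infinitely many $t_n$ properly extend a node $s$. Then either their values at $|s|$ are unbounded, or infinitely many of them properly extend one immediate successor of $s$. As $T$ is well-founded, the second alternative cannot recur forever. Passing to a subsequence, we get $i$ with $t_n(i)\to\infty$.

Thinning out again, we may assume that for each $k$ the sets $S^n_k$ converge in $\mathcal P(\omega)$ to a set $z_k$. Necessarily $|z_k|\le4^k$. For $k\ge i$ we have $b_{t_n}(k)\to\infty$, and also $m(t_n)\to\infty$. Therefore:

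$(+)$ if $k\ge i$ and $j\notin z_k$, then $x_n\in E_{k,j}$ for almost all $n$.

Put $g_X(k)=\max(z_k\cup\{0\})$, and let $f\not\le^*g_X$. By $(+)$, for every $\ell$ there are $k_\ell\ge\ell$ and $y_\ell\in X\cap E_{k_\ell,f(k_\ell)}$. Put $g_{X,f}(\ell)=m(y_\ell)$.

If $h$ is as in the statement, then $m(y_\ell)<h(\ell)\le h(k_\ell)$ for infinitely many $\ell$. For these $\ell$ we have $y_\ell\in A_{f,h}$. Since $m(y_\ell)\ge k_\ell\ge\ell$, this gives infinitely many points. ∎

**1.3. Proof of part (a).** Let $\mathcal H$ be an unbounded family of nondecreasing functions. By 1.2, the family $\{A_{f,h};\ f,h\in\mathcal H\}$ is tall. Hence $\mathrm{cov}^*(\mathcal I_T)\le\mathfrak b$.

Well-foundedness and the definition of $A_{f,h}$ are absolute. So the same argument applies in any extension of $V$, with $\mathcal H$ the set of nondecreasing functions of $V$. If the extension contains no dominating real, then $\mathcal I_T\cap V$ is still tall there. ∎

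We turn to ill-founded trees. For $b\in\omega^\omega$ let
$$\Phi_b=\prod_k[b(k)]^{\le2^k},\qquad H_k=[b(k)]^{\le4^k}.$$
Say that $z\in\prod_kH_k$ is *$b$-localizing over $V$* if every $\phi\in\Phi_b\cap V$ satisfies $\phi(k)\subseteq z_k$ for almost all $k$.

**1.4. Lemma.** *Let $y\in V$ be a branch of $T$. A p.o. which adds a $b_y$-localizing sequence over $V$ diagonalizes $\mathcal I_T$.*

*Proof.* Let $z$ be such a sequence. For $t=y\restriction n$ put
$$x_n=\big(t,\langle z_k\cap b_t(k);\ k\le m(t)\rangle\big),$$
and let $X=\{x_n;\ n\in\omega\}$. As $b_t\le b_y$, the set $X$ can meet $E_{k,j}$ only if $j\in b_y(k)\setminus z_k$.

Let $A\in\mathcal I_T\cap V$. Working in $V$, write $A=\bigcup_iA_i$ as in $(*)$, and for $i\ge1$ cover $A_i$ by the sets $E_{k,j}$, $(k,j)\in F_i$, where $F_i$ has cost $<2^{-i}$. The union of the $F_i$ has cost $<1$. Hence
$$\phi(k)=\{j<b_y(k);\ \exists i\ge1\ (k,j)\in F_i\}$$
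defines a member of $\Phi_{b_y}\cap V$.

Fix $k_0\ge1$ with $\phi(k)\subseteq z_k$ for $k\ge k_0$. If $i\ge k_0$ and $(k,j)\in F_i$, then $k>i$, and so $X\cap E_{k,j}=\emptyset$. Thus $X\cap A\subseteq\bigcup_{i<k_0}A_i$ is finite. ∎

**1.5.** We use a bounded form of localization forcing; p.o.'s of this type, and their compactness properties, appear in [BM] and [BCM]. Conditions in $\mathbb P_b$ are pairs $\langle z,F\rangle$ with $z\in\prod_{k<n}H_k$ for some $n$, $F\subseteq\Phi_b$, and $|F|\le2^{|z|}$. We let $\langle z',F'\rangle\le\langle z,F\rangle$ iff $z'\supseteq z$, $F'\supseteq F$, and
$$\phi(k)\subseteq z'_k\quad\text{for all }\phi\in F\text{ and }|z|\le k<|z'|.$$

The first coordinate can always be lengthened without changing $F$, by putting $z_k=\bigcup_{\phi\in F}\phi(k)$. Consequently any given $\phi$ can be added to $F$, and the generic sequence is $b$-localizing. The conditions with $2|F|\le2^{|z|}$ are dense, and two of them with the same $z$ are compatible. So $\mathbb P_b$ is $\sigma$-linked.

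Fix a name $\dot g$ for a member of $\omega^\omega$.

**1.6. Main Claim.** *For every $z$ and $n$ there is $g_z(n)\in\omega$ such that no condition of the form $\langle z,F\rangle$ forces $\dot g(n)>g_z(n)$.*

This implies that $\mathbb P_b$ preserves every unbounded family $\mathcal H$. Indeed, choose $f\in\mathcal H$ such that $f\not\le^*g_z$ for each of the countably many $z$. Suppose $\langle z,F\rangle$ forces $f(n)\le\dot g(n)$ for all $n\ge n_0$. Any $n\ge n_0$ with $f(n)>g_z(n)$ then contradicts the Main Claim.

**1.7. Proof of the Main Claim.** Otherwise there are conditions $p_i=\langle z,F_i\rangle$ forcing $\dot g(n)>i$. We may write $F_i=\{\phi^i_r;\ r<2^{|z|}\}$, with repetitions allowed. Since $\Phi_b$ is compact, we may assume that $\phi^i_r$ converges to some $\phi_r$ for each $r$. Then
$$p^*=\langle z,\{\phi_r;\ r<2^{|z|}\}\rangle$$
is a condition.

Take $q=\langle z',F'\rangle\le p^*$ forcing $\dot g(n)=M$, and lengthen $z'$ so that $|F'|+2^{|z|}\le2^{|z'|}$. Choose $i\ge M$ such that $\phi^i_r$ agrees with $\phi_r$ below $|z'|$ for all $r$. Then $\langle z',F'\cup F_i\rangle$ is a condition below $q$. It is also below $p_i$, because $\phi^i_r(k)=\phi_r(k)\subseteq z'_k$ for $|z|\le k<|z'|$. But $q$ and $p_i$ are incompatible. ∎

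**1.8. Proof of part (c).** Start with a model $V$ of CH. Iterate the p.o.'s $\mathbb P_b$ with finite support for $\omega_2$ steps, arranging that each $b$ of the final model is used cofinally often. Given an ill-founded $T$ and $\aleph_1$ members of $\mathcal I_T$, these sets and a branch of $T$ lie in an intermediate model. By 1.4, $\mathrm{cov}^*(\mathcal I_T)=\aleph_2$.

An $\omega_1$-scale of $V$ stays unbounded at successor steps by 1.6. At limit steps we use [JS, Theorem 2.2]: a $\sigma$-directed family which is unbounded at all earlier stages of a finite support ccc iteration is unbounded at the limit. Thus $\mathfrak b=\aleph_1$. ∎

**1.9. Completion of part (b).** It remains to add a $b$-localizing sequence by a proper $\omega^\omega$-bounding p.o. We use a tree forcing of a standard kind (compare [BJ, 7.3]).

For nonempty $R\subseteq H_k$, let $\mathrm{nor}(R)$ be the largest $r\le2^k$ such that each subset of $b(k)$ of size at most $r2^k$ is contained in a member of $R$. Put $\mathrm{nor}(\emptyset)=-1$. Then $\mathrm{nor}(H_k)=2^k$. Taking the union of two sets that are not covered by $R$ and $R'$ respectively, we see that
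$$\mathrm{nor}(R\cup R')\le\mathrm{nor}(R)+\mathrm{nor}(R')+1.$$

The norm of a node of a tree is the norm of its set of immediate successors. Conditions in $\mathbb Q_b$ are the nonempty subtrees of $\bigcup_n\prod_{k<n}H_k$ without terminal nodes whose least norm on level $k$ tends to infinity with $k$. They are ordered by inclusion. Given $\phi\in\Phi_b$, keeping only the successors containing $\phi(k)$ lowers a positive norm by at most $1$. Hence the generic branch is $b$-localizing.

Let $\dot\tau$ name an ordinal, and suppose all norms of $p$ from level $k$ on are at least $r$. We claim there is $q\le p$ such that:

- $q$ has the same nodes of length $\le k$ as $p$;
- all norms of $q$ from level $k$ on are at least $r$;
- $q$ forces $\dot\tau$ into a finite set.

Call $s\in p$ with $|s|\ge k$ *good* if some $q\le p$, consisting of nodes comparable with $s$ and having norms $\ge r$ at all nodes extending $s$, forces $\dot\tau$ into a finite set. If the good successors of $s$ have norm $\ge r$, then $s$ is good. So if $s$ is bad and has norm $r'$, its bad successors have norm at least $r'-r\ge0$.

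Suppose a node on level $k$ is bad. The nodes reached from it through bad nodes then determine a condition. Extend this condition to decide $\dot\tau$. Every sufficiently long node of the extension is both good and bad, a contradiction. So all nodes on level $k$ are good, and the union of their witnesses proves the claim.

Given names $\dot\tau_r$, apply the claim for $r=0,1,\dots$ at increasing levels $k_r$. The intersection of the resulting conditions has norms $\ge r$ on the levels in $[k_r,k_{r+1})$. It is therefore a condition, and it forces each $\dot\tau_r$ into a finite set. If the $\dot\tau_r$ list the ordinal names of a countable elementary submodel, each step can be carried out in that model. So $\mathbb Q_b$ is proper and $\omega^\omega$-bounding. Together with 1.4–1.7, this finishes the proof of Theorem A. ∎

**1.10. Observation.** *The Katětov order is analytic on codes.*

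*Proof.* We check that $f$ witnesses $\mathrm{Exh}(\psi)\le_K\mathrm{Exh}(\varphi)$ iff the following Borel condition holds. All fibres of $f$ belong to $\mathrm{Exh}(\varphi)$, and for every $\varepsilon>0$ there is $N$ such that $\varphi(v)\le\varepsilon$ whenever $v$ is finite, $v\cap N=f[v]\cap N=\emptyset$, and $\psi(f[v])<2^{-N}$.

The requirement on fibres is clearly necessary. If the second requirement fails for $\varepsilon$, as witnessed by sets $v_N$, then $\bigcup_Nf[v_N]\in\mathrm{Exh}(\psi)$ by $(*)$, while its preimage is not in $\mathrm{Exh}(\varphi)$.

Conversely, let $A\in\mathrm{Exh}(\psi)$, and let $N$ correspond to $\varepsilon$. Choose $M\ge N$ with $\psi(A\setminus M)<2^{-N}$. Then $f^{-1}[M]\in\mathrm{Exh}(\varphi)$ and $\varphi(f^{-1}[A\setminus M]\setminus N)\le\varepsilon$. As $\varepsilon$ was arbitrary, $f^{-1}[A]\in\mathrm{Exh}(\varphi)$. ∎

## § 2. Proof of Theorem B

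**2.1. Theorem.** *If $\mathcal I$ is a tall analytic ideal, then $\mathfrak{se}\le\mathrm{cov}^*(\mathcal I)$.*

*Proof.* Let $\mathcal F\subseteq\mathcal I$ with $|\mathcal F|<\mathfrak{se}$. Write $\mathcal I=\Gamma[\omega^\omega]$ with $\Gamma$ continuous. As $\mathfrak{se}\le\mathfrak b$, there is $g$ such that each member of $\mathcal F$ is $\Gamma(w)$ for some $w\le^*g$. The sets
$$K_n=\Gamma[\{w;\ \forall i\ w(i)\le\max\{g(i),n\}\}]$$
are compact, increase with $n$, and cover $\mathcal F$.

No $n$ members of $K_n$ cover $[n,\infty)$. By compactness there is $L_n>n$ such that no $n$ members of $K_n$ cover $[n,L_n)$.

Identifying finite sets with integers, find a partial slalom $\langle a_n;\ n\in D\rangle$ capturing the function $n\mapsto A\cap L_n$ for each $A\in\mathcal F$. Discard from $a_n$ everything which is not of the form $B\cap L_n$ with $B\in K_n$. For $n\in D$ we can now pick $x_n\in[n,L_n)\setminus\bigcup a_n$.

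If $A\in\mathcal F$, then $A\cap L_n$ remains in $a_n$ for almost all $n\in D$. So the infinite set $\{x_n;\ n\in D\}$ is almost disjoint from $A$, and $\mathcal F$ is not tall. ∎

Let $\mathcal S=\mathcal I_T$, where $T$ is the tree of sequences of length at most $1$.

**2.2. Lemma.** $\mathrm{cov}^*(\mathcal S)\le\mathfrak{se}$.

*Proof.* Let $\mathcal F\subseteq\omega^\omega$ with $|\mathcal F|<\mathrm{cov}^*(\mathcal S)$. For $f\in\mathcal F$ put $f'(k)=f(4^k)$. By 1.3 we have $|\mathcal F|<\mathfrak b$. So there is a strictly increasing $g$ with $g(0)\ge2$ which eventually dominates all $f'$. Put $h(k)=g(k+1)$, and choose an infinite $X$ almost disjoint from all $A_{f',h}$, $f\in\mathcal F$.

Let $K$ be the infinite set of those $k$ for which $X$ contains a point
$$x_k=(\langle n_k\rangle,S^k)\quad\text{with }g(k)\le n_k<g(k+1).$$
Fix $f\in\mathcal F$. For almost all $k\in K$ we have $x_k\notin A_{f',h}$ and $f'(k)\le n_k<b_{\langle n_k\rangle}(k)$. Since $k\le m(x_k)=n_k\le h(k)$, it follows that $f'(k)\in S^k_k$.

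Thus $D=\{4^k;\ k\in K\}$ and $a_{4^k}=S^k_k$ define a partial slalom capturing all of $\mathcal F$. ∎

**2.3.** Theorem B is the conjunction of 2.1 and 2.2. ∎

**2.4.** A *generalized density ideal* is an ideal $\mathrm{Exh}(\varphi)$ such that $\varphi(A)=\sup_i\varphi(A\cap I_i)$ for some partition of the underlying set into finite sets $I_i$. Our example can be taken to be of this form. Indeed,
$$\{A;\ \lim_n\varphi(A\cap B_{\langle n\rangle})=0\}$$
is a generalized density ideal containing $\mathcal S$, and it is proper by 1.1. So it requires a dominating real, and its covering number is $\mathfrak{se}$ by 2.1 and 2.2.

## § 3. Some results on density-like ideals

**3.1. Definition** (see [RS]). $\mathrm{Exh}(\varphi)$ is *density-like* if for every $\varepsilon>0$ there is $\delta>0$ such that every sequence of finite sets of submeasure $<\delta$ has an infinite subsequence whose union has submeasure $<\varepsilon$.

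By Laflamme's theorem, $\mathrm{cov}^*(\mathcal I)\le\mathfrak d$ is not provable for ideals contained in an $F_\sigma$ ideal. The question of Raghavan and Shelah therefore concerns the remaining ideals. For generalized density ideals the answer is positive, by a variant of their argument for $\mathcal Z$.

**3.2. Theorem.** *If a generalized density ideal $\mathcal I$ is contained in no $F_\sigma$ ideal, then $\mathrm{cov}^*(\mathcal I)\le\mathfrak d$.*

*Proof.* Let $\varphi$ and $I_i$ be as in 2.4. For each $k$, the family generated by the finite sets and the compact set $\{A;\ \varphi(A)\le2^{-k}\}$ under finite unions is $F_\sigma$ and contains $\mathcal I$. Hence it contains $\omega$. So there are sets $P^k_j$, $j<r_k$, of submeasure at most $2^{-k}$ with cofinite union.

Using an independent family, fix functions $e^k_\alpha:\omega\to r_k$, $\alpha<\omega_1$, such that any $r_k$ of them take all $r_k$ values at infinitely many arguments.

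Fix also $\mathfrak d$ many partitions $J=\langle J_n;\ n\in\omega\rangle$ into finite unions of consecutive $I_i$, such that every infinite set meets almost all pieces of one of them. For such $J$, for $\alpha<\omega_1$, and for $h$ in a dominating family of size $\mathfrak d$, put
$$A(J,\alpha,h)=\bigcup_k\ \bigcup_{n\le h(k)}\big(J_n\cap P^k_{e^k_\alpha(n)}\big).$$
The $k$-th term is finite, and has submeasure at most $2^{-k}$ because each $I_i$ lies in a single $J_n$. So $A(J,\alpha,h)\in\mathcal I$.

Given an infinite $X$, choose $J$ and points $x_n\in X\cap J_n$ for almost all $n$. For fixed $k$, there are fewer than $r_k$ ordinals $\alpha$ for which $x_n\in P^k_{e^k_\alpha(n)}$ holds only finitely often. So some $\alpha$ is exceptional for no $k$. Pick $n_k\ge k$ with $x_{n_k}\in P^k_{e^k_\alpha(n_k)}$, and let $h$ dominate $k\mapsto n_k$. Then $A(J,\alpha,h)$ contains almost all $x_{n_k}$. ∎

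For density-like ideals in general the answer is negative.

**3.3. Theorem.** *There is a tall density-like ideal $\mathcal I$, contained in no $F_\sigma$ ideal, with $\mathrm{cov}(\mathcal N)\le\mathrm{cov}^*(\mathcal I)$. In particular, $\mathfrak d<\mathrm{cov}^*(\mathcal I)$ in the random model.*

*Proof.* Consider sequences $C=\langle C_k;\ k\in\omega\rangle$, where $C_k$ is a set of binary strings of length $2k$, and put $\|C\|=\sup_k2^{-k}|C_k|$. Say that $C$ *covers* $A\subseteq2^{<\omega}$ if every member of $A$ extends a member of some $C_k$. Let
$$\psi(A)=\inf\{\|C\|;\ C\text{ covers }A\},\qquad\mathcal I=\mathrm{Exh}(\psi).$$
Clearly $\psi$ is a submeasure. It is lower semicontinuous because $\{C;\ \|C\|\le r\}$ is compact. The cone above a string of length $2k$ has submeasure at most $2^{-k}$, so $\mathcal I$ is tall.

If $\|C\|\le2^{-\ell}$, then $C_k=\emptyset$ for $k<\ell$. The open subset of $2^\omega$ determined by $C$ then has measure at most
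$$\sum_{k\ge\ell}2^{k-\ell}4^{-k}=2^{1-2\ell}.$$
Hence for $A\in\mathcal I$ the set $\{y;\ \exists^\infty n\ y\restriction n\in A\}$ is null. This shows that $\mathcal I$ is proper and that $\mathrm{cov}(\mathcal N)\le\mathrm{cov}^*(\mathcal I)$.

By [Ma], every $F_\sigma$ ideal has the form $\mathcal J=\{A;\ \theta(A)<\infty\}$ for a lower semicontinuous submeasure $\theta$. For each $k$, the cone above some string of length $2k$ is not in $\mathcal J$. Choose a finite subset $u_k$ of this cone with $\theta(u_k)\ge k$. Then $\bigcup_ku_k\in\mathcal I\setminus\mathcal J$. So $\mathcal I\not\subseteq\mathcal J$.

Finally, let $F_n$ be finite sets with $\psi(F_n)<\delta$. Choose covers $C^n$ of norm $<\delta$ with only finitely many nonempty levels. By compactness there are $C^\infty$ and increasing sequences $n_i$, $\ell_i$, with $\ell_0=0$, such that $C^{n_i}$ agrees with $C^\infty$ below $\ell_i$ and is empty from $\ell_{i+1}$ on. Here $\|C^\infty\|\le\delta$. For $\ell_i\le k<\ell_{i+1}$ we get
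$$\bigcup_jC^{n_j}_k\subseteq C^\infty_k\cup C^{n_i}_k.$$
Thus $\psi(\bigcup_iF_{n_i})\le2\delta$, and $\mathcal I$ is density-like. ∎

**3.4.** Part (b) of the Corollary excludes a basis consisting of P-ideals. It does not exclude a critical ideal of another kind, because 1.10 is specific to P-ideals.

**Question.** *Is there a Borel ideal $\mathcal J$ such that a Borel ideal $\mathcal I$ requires a dominating real iff $\mathcal J\le_K\mathcal I$?*

**3.5. Duality.** Let $\mathrm{non}^*(\mathcal I)$ be the least size of a family $\mathcal X$ of infinite sets such that each member of $\mathcal I$ is almost disjoint from some $X\in\mathcal X$. Let $\mathfrak{sl}$ be the least number of partial slaloms needed to capture all functions. By [BS, 3.5], $\mathfrak d\le\mathfrak{sl}$.

**Theorem.** *(a) $\mathfrak d\le\mathrm{non}^*(\mathcal I_T)$ for well-founded $T$.*

*(b) $\mathrm{non}^*(\mathcal I)\le\mathrm{non}^*(\mathcal S)=\mathfrak{sl}$ for every tall analytic ideal $\mathcal I$.*

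*Proof.* (a) Let $|\mathcal X|<\mathfrak d$. Choose $f$ dominated by no $g_X$, and then a nondecreasing $h$ dominated by no $g_{X,f}$, for $X\in\mathcal X$. By 1.2, $A_{f,h}$ has infinite intersection with every $X\in\mathcal X$.

(b) The proof of 2.1 assigns an infinite set to each pair consisting of a function $g$ and a partial slalom. Letting $g$ range over a dominating family gives $\mathrm{non}^*(\mathcal I)\le\mathfrak d\cdot\mathfrak{sl}=\mathfrak{sl}$. Likewise, the proof of 2.2 assigns a partial slalom to each pair $(g,X)$. This gives $\mathfrak{sl}\le\mathfrak d\cdot\mathrm{non}^*(\mathcal S)$, and the right-hand side equals $\mathrm{non}^*(\mathcal S)$ by (a). ∎
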